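\documentclass[aps,twocolumn,pra,tightenlines]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{Deterministic photon blockade in quadratic optomechanics\\ at any coupling strength and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that shaping the laser drive removes the three conditions under which photon blockade was predicted in a quadratically coupled optomechanical cavity: single-photon strong coupling, resolved sidebands, and a cold membrane. Bright pulses amplify and refocus the thermal motion through the optical spring, and weak pulses arrive when the membrane crosses its equilibrium position. The first photon to enter shifts the crossing times and so detunes the cavity from all later weak pulses. We derive the photon statistics at large amplification from the full master equation, without truncating the photon or phonon number. The limit is independent of the coupling, the mechanical damping, and the temperature. Consequently, for every positive coupling and all values of the other parameters, a bounded drive brings the single-photon probability arbitrarily close to one and $g^{(2)}(0)$ arbitrarily close to zero. The required drive is strong, but the amplitude needed for a given single-photon probability is polynomially bounded.
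\end{abstract}
\maketitle

\section{Introduction}

Photon blockade turns laser light into single photons~\cite{Imamoglu,Birnbaum}, and much work has aimed at producing it with radiation pressure~\cite{Rabl}. For a cavity coupled to the square of a membrane's displacement~\cite{Thompson}, Liao and Nori~\cite{LiaoNori} found a blockade under weak monochromatic driving. It requires a coupling $g_0$ above the cavity decay rate $\gamma_c$ and a mechanical frequency $\omega_M\gg\gamma_c$. It also degrades as the thermal phonon number $\bar n_M$ grows, and the cavity is almost always empty.

Later schemes relax some of these conditions. The effective quadratic coupling can be raised by strong pumps or by an intracavity amplifier~\cite{Xie,XuCross,XuNonrec,Zhang}, with the antibunching observed under a weak probe. For linear coupling, Lemonde, Didier, and Clerk~\cite{Lemonde} enhanced the nonlinearity by amplifying the mechanical motion. They use two optical modes and resolved sidebands, and the amplified bath noise has to be removed or outrun. Shaped drives give a fast blockade~\cite{LingFast} and Fock states~\cite{LingMintert}, but remain sensitive to mechanical heating. So does a recent Fano-mirror proposal for reaching strong coupling~\cite{Du}. Closest in outcome is the work of Lingenfelter, Roberts, and Clerk~\cite{Lingenfelter}, who obtain a near-perfect Fock state from an arbitrarily weak Kerr nonlinearity by using large displacements and a two-photon drive. Their nonlinearity is instantaneous and noiseless, whereas ours is mediated by a damped thermal oscillator. To our knowledge, no optomechanical scheme has been shown to give a near-perfect single photon at all couplings, linewidths, damping rates, and temperatures.

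In this paper we give such a scheme. We keep the Hamiltonian, the dissipators, and the single input of Ref.~\cite{LiaoNori}, and change only the time dependence of the drive. The membrane serves as a macroscopic memory of whether a photon has entered, so no mechanical coherence has to survive. Three ingredients are known: optical-spring kicks~\cite{AgarwalKim,Asjad}, stroboscopic probing of an oscillator~\cite{Braginsky}, and the repeat-until-success principle of multiplexed photon sources~\cite{Migdall,Pittman}. Here the membrane itself acts as the detector and the switch of such a source. We address three questions:

(1) Are strong coupling and resolved sidebands needed once the drive may be shaped?

(2) Does mechanical noise set a floor on $g^{(2)}(0)$?

(3) How large can the single-photon probability be, and how strong a drive does it take?

\section{The model}\label{sec:model}

Let $a$ and $b$ be the annihilation operators of the cavity and the membrane, and put $n=a^\dagger a$, $x=b+b^\dagger$, and $p=i(b^\dagger-b)$. In the frame rotating at the cavity frequency, with $\hbar=1$,
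\begin{align}
H_S&=\omega_Mb^\dagger b+g_0nx^2+\Omega(t)a^\dagger+\Omega^*(t)a,\\
\dot\rho&=-i[H_S,\rho]+\gamma_c\mathcal D[a]\rho+\gamma_M(\bar n_M+1)\mathcal D[b]\rho\nonumber\\
&\quad+\gamma_M\bar n_M\mathcal D[b^\dagger]\rho,\label{master}
\end{align}
where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$. Any laser detuning is included in the phase of $\Omega$. We take $g_0>0$, so that the membrane is stable at every photon number. The parameters $\omega_M>0$ and $\gamma_c,\gamma_M,\bar n_M\ge0$ are arbitrary. Initially the cavity is empty and the membrane is thermal, with $\langle x^2\rangle=\langle p^2\rangle=\nu_M\equiv2\bar n_M+1$.

We write the drive in terms of two real functions,
\begin{equation}
\Omega(t)=f(t)+i[\dot\alpha(t)+\gamma_c\alpha(t)/2].\label{drive}
\end{equation}
The shift $a\to a+\alpha$ leaves the form of Eq.~(\ref{master}) unchanged and gives the Hamiltonian
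\begin{equation}
H'=\omega_Mb^\dagger b+g_0(\alpha^2+n)x^2+(a+a^\dagger)(f+g_0\alpha x^2).\label{shifted}
\end{equation}
We work in this displaced frame, which coincides with the original one whenever $\alpha=0$.

Suppose that the last term is absent and that the photon number follows a prescribed history $s(t)$. The membrane is then a linear oscillator with a photon-dependent spring~\cite{Rai}, governed by
\begin{equation}
\ddot y+\omega_M\{\omega_M+4g_0[\alpha(t)^2+s(t)]\}y=0.\label{hill}
\end{equation}
Let $J_s(t,u)$ and $K_s(t,u)$ be the solutions with $(y,\dot y)=(1,0)$ and $(0,\omega_M)$ at $t=u$. The subscript $0$ denotes $s\equiv0$. The quantum Langevin equations~\cite{Gardiner} give the Heisenberg position
\begin{align}
X_s(t)={}&e^{-\gamma_M(t-u)/2}[J_s(t,u)X_s(u)+K_s(t,u)P_s(u)]\nonumber\\
&+\int_u^t\!dv\,e^{-\gamma_M(t-v)/2}\nonumber\\
&\qquad\times[J_s(t,v)\xi_1(v)+K_s(t,v)\xi_2(v)].\label{langevin}
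\end{align}
Here $P_s$ is the momentum, and the bath noises have symmetrized correlations $\gamma_M\nu_M\delta_{ij}\delta(t-t')$. Thus $X_s(t)$ is Gaussian with zero mean. We denote its standard deviation by $\sigma_s(t)$.

The drive is specified by an integer $N$, a pulse area $\beta>0$, a spacing $0<h\le\pi/\omega_M$, and a large gain $\Lambda$. We set $t_k=kh$, $T=Nh$, and
\begin{equation}
\tau=\Lambda^{-3/2}/\omega_M,\qquad\delta=\Lambda^{-7}/\omega_M.
\end{equation}
The function $\alpha$ consists of separate pulses of shape $\cos^2(\pi t/\delta)$, $|t|\le\delta/2$. We call them lenses, since each gives the membrane a kick proportional to $-x$. The strength of a lens is $4g_0\int\alpha^2dt$. The sequence has three parts.

(i) A first lens of strength $\Lambda$ starts at a time $t_{\rm in}$. After it, $J_0(t,t_{\rm in})\simeq1$ and $\partial_tJ_0\simeq-\omega_M\Lambda$, with relative errors $O(\omega_M\delta\Lambda)$. We take the first zero of this solution as $t=0$, so that $|t_{\rm in}|\le2/(\omega_M\Lambda)$ for large $\Lambda$. Define $y_s(t)=K_s(t,0)$. For every history with no photons before $t=0$,
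\begin{equation}
J_s(t,t_{\rm in})=-\Lambda'y_s(t),\qquad\Lambda/2\le\Lambda'\le2\Lambda.\label{gain}
\end{equation}

(ii) Identical relay lenses are centered at $t_k-h/2$, for $k=1,\dots,N$. Their strength is the smallest one for which $\dot y_0(h/2)=0$. It exists by continuity, because the first maximum of $y_0$ lies at $\pi/(2\omega_M)\ge h/2$ without the lens and before $h/2$ for a strong lens. The strength tends to $2\cot(\omega_Mh/2)$ as $\delta\to0$, and it is zero for $h=\pi/\omega_M$. By symmetry,
\begin{equation}
y_0(t+h)=-y_0(t),\qquad y_0(t_k)=0.\label{nodes}
\end{equation}

(iii) The signal is $f=\beta/\tau$ on the intervals $[t_k-\tau,t_k]$, $k=1,\dots,N$, and $f=0$ elsewhere.

As long as no signal photon has entered, the membrane passes through $x\simeq0$ at every $t_k$, and the signal is resonant. Once a photon has entered, the membrane misses these nodes by a distance proportional to $\Lambda$. The cavity is then detuned by an amount of order $\Lambda^2$, far beyond the pulse bandwidth $1/\tau\propto\Lambda^{3/2}$.

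\section{Photon blockade in the cavity}

We first state the limiting photon statistics. We then derive them from Eq.~(\ref{master}) and use them to answer the three questions.

\subsection{Limiting photon statistics}

Let $\bar y_s$ be the limit of $y_s$ for $\delta\to0$. We call $h$ \emph{nonresonant} if $\bar y_s(mh)\neq0$ for $1\le m<N$ and for every constant photon number $s\ge1$ present from $t=0$ onward. Section~\ref{sec:motion} shows that all but countably many $h$ are nonresonant.

Put $\mu=\beta^2$ and $q=e^{-\mu}$, and consider the following classical process. At each $t_k$ the cavity receives a Poisson number of photons with mean $\mu$, until this number is nonzero for the first time. After that it receives no more photons. Each photon decays independently at the rate $\gamma_c$.

\emph{Theorem 1.} Fix $N$, $\beta$, and a nonresonant $h$. As $\Lambda\to\infty$, the joint distribution of the photon number at time $T$ and the number of emissions during $[0,T]$ converges in total variation to that of the classical process. The first two moments of the photon number also converge. With $\eta_j=e^{-\gamma_c(T-t_j)}$, the limits are
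\begin{align}
P_s&=\sum_{j=1}^Nq^{j-1}e^{-\mu\eta_j}\frac{(\mu\eta_j)^s}{s!}\qquad(s\ge1),\label{Ps}\\
g^{(2)}(0)&\equiv\frac{\langle n(n-1)\rangle}{\langle n\rangle^2}=\frac{\sum_{j=1}^Nq^{j-1}\eta_j^2}{\big(\sum_{j=1}^Nq^{j-1}\eta_j\big)^2}.\label{g2}
\end{align}

Here $P_s$ is the probability of $s$ photons in the cavity. The formulas follow from the classical process by conditioning on the pulse $j$ at which photons first enter. They contain none of $g_0$, $\omega_M$, $\gamma_M$, and $\bar n_M$.

In the derivation, $\Lambda$ is large enough that $\tau\le h/4$ and $\delta\le h/2$. The letter $c$ denotes constants that depend at most on $\beta$ and $g_0\omega_MT^2$. The letter $C$ denotes constants that may depend on all the fixed parameters. Neither depends on $\Lambda$ or on the history. We write $S=\max_ts(t)$.

\subsection{Motion of the membrane}\label{sec:motion}

On $[0,h]$ the function $y_0$ is concave and symmetric. Hence $|\dot y_0|\le\omega_M$ and $|y_0|\le\omega_Mh/2$. On $[h/4,3h/4]$ we also have $y_0\ge\sin(\omega_Mh/4)\ge\omega_Mh/(2\pi)$. Integrating Eq.~(\ref{hill}) over $[0,h]$ then bounds the relay strength by $4\pi/(\omega_Mh)$.

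In the variables $(y,h\dot y)$, Gr\"onwall's inequality bounds the $s=0$ propagator within one cycle by $e^{1+\pi^2+4\pi}$. By Eq.~(\ref{nodes}), the one-cycle matrix is triangular with both diagonal entries equal to $-1$, so its powers grow at most linearly. The propagator on $[0,T]$ is therefore at most $cN$, and in particular $|K_0|\le cN\omega_Mh$, with $c$ absolute.

Photons enter through the integral equation
\begin{equation}
y_s(t)=y_0(t)-4g_0\int_0^tK_0(t,v)s(v)y_s(v)\,dv,\label{volterra}
\end{equation}
and through the same equation for any other solution. By Gr\"onwall's inequality they enlarge the bounds by at most a factor $e^{cS}$. On $[t_{\rm in},0]$, the same inequality bounds the propagator by $ce^{cS}$ in the variables $(y,\dot y/\omega_M\Lambda)$. In particular, $\sigma_0(0)\le C$, and the momentum spread at $t=0$ is at most $C\Lambda$.

Inserting these bounds in Eq.~(\ref{langevin}) gives
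\begin{subequations}
\begin{align}
\sigma_s(t)&\le C\Lambda e^{cS},\label{upper}\\
\sigma_0(t)&\le C(1+\Lambda\omega_M|t-t_k|),\label{focus}\\
\sigma_s(t)&\ge\Lambda|y_s(t)|/C.\label{lower}
\end{align}
\end{subequations}
The first bound also holds for the momentum spread. The last follows from Eq.~(\ref{gain}) and applies to the same histories. For $t,t'$ within one signal pulse, with $s$ constant there, Eq.~(\ref{langevin}) also gives
\begin{subequations}\label{slow}
\begin{align}
\langle[X_s(t)-X_s(t')]^2\rangle^{1/2}&\le Ce^{cS}(\Lambda\tau+\sqrt\tau),\\
|[X_s(t),X_s(t')]|&\le C\tau,
\end{align}
\end{subequations}
the commutator being a number.

We next show that a photon moves the nodes. As a function of $v$, $K_0(t_k,v)$ solves Eq.~(\ref{hill}) with $s=0$ and vanishes at $t_k$. It therefore equals $-(-1)^ky_0(v)$, and Eq.~(\ref{volterra}) becomes
\begin{equation}
y_s(t_k)=(-1)^k4g_0\int_0^{t_k}s\,y_0\,y_s\,dv.\label{wronski}
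\end{equation}
Suppose that photons enter at $t_j$ and that at least one remains at $t_{j+1}$. Then $\int sy_0^2\,dv\ge\omega_M^2h^3/(8\pi^2)$ for $k>j$. For small $Sg_0\omega_MT^2$, Eq.~(\ref{volterra}) gives $|y_s-y_0|\le cSg_0\omega_MT^2\,\omega_Mh$. Replacing $y_s$ by $y_0$ thus changes the integral in Eq.~(\ref{wronski}) by at most $cS^2Ng_0\omega_MT^2\,\omega_M^2h^3$. Hence there is an absolute constant $c_0>0$ such that
\begin{equation}
|y_s(t_k)|\ge\frac{g_0\omega_M^2h^3}{4\pi^2}\quad\text{if}\quad S^2Ng_0\omega_MT^2\le c_0.\label{miss}
\end{equation}

For constant $s$, $\bar y_s(mh)$ is an entry of a product of free-rotation and thin-lens matrices, and so it is analytic in $h$. By Eq.~(\ref{miss}) it is nonzero for small $h$. Only countably many $h$ can therefore be resonant.

For nonresonant $h$, almost every history of the classical process in which photons enter at $t_j$ has $\bar y_s(t_k)\ne0$ for all $k>j$. If no photon is lost before $t_k$, this follows from the definition and Eq.~(\ref{nodes}). Otherwise, let $v$ be the last loss time before $t_k$, and hold the earlier ones fixed. Then
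\begin{equation}
\partial_v\bar y_s(t_k)=-4g_0\bar K_s(t_k,v)\,\bar y_s(v),
\end{equation}
where $\bar K_s$ is the limit of $K_s$ for $\delta\to0$. As functions of $v$, both factors are nontrivial solutions of linear second-order equations, so each has finitely many zeros. By Rolle's theorem, $\bar y_s(t_k)$ vanishes for only finitely many $v$, which is an event of probability zero.

Let $\mathbb E_j$ integrate over the histories in which photons enter at $t_j$, weighted by their classical probabilities. Define
\begin{equation}
r^2=\max\,\mathbb E_j\Big[(S+1)^2\min\Big\{1,\frac1{\sigma_s(t)\sqrt{g_0\tau}}\Big\}\Big],\label{r}
\end{equation}
where the maximum is over $j<k$ and $t\in\{t_k-\tau,t_k\}$. By Eq.~(\ref{lower}), $\sigma_s\sqrt{g_0\tau}\ge\Lambda^{1/4}|y_s|/C$. Dominated convergence then gives $r\to0$ as $\Lambda\to\infty$.

\subsection{Convergence of the photon distribution}\label{sec:distribution}

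We represent both baths by quantum fields~\cite{Gardiner,Hudson} and purify the thermal states, so that the total state is a vector $\psi$. We use the interaction picture generated by the membrane, its bath, and the spring $g_0\alpha^2x^2$. The initial mechanical state, bath included, is a zero-mean Gaussian vector $\Phi$. With $X\equiv X_0$, the remaining Hamiltonian is
\begin{equation}
H_I=g_0nX(t)^2+(a+a^\dagger)[f+g_0\alpha X(t)^2].\label{HI}
\end{equation}
Mechanical damping and noise are contained exactly in $X(t)$. For Hermitian operators $A_i$ that are linear in the mechanical and bath fields, Wick's theorem gives
\begin{equation}
\|A_1\cdots A_m\Phi\|\le\sqrt{(2m-1)!!}\,\prod_{i=1}^m\|A_i\Phi\|.\label{wick}
\end{equation}

We also need a bound on $Y_\ell=\langle(n+1)^\ell\rangle$ in the original frame. Only the drive and the cavity loss change $n$. The Cauchy--Schwarz and Jensen inequalities therefore give
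\begin{equation}
\dot Y_\ell\le c_\ell|\Omega|Y_\ell^{1-1/(2\ell)}-\gamma_c(Y_\ell-1)/2,\label{moments}
\end{equation}
with $c_\ell$ depending only on the integer $\ell\ge1$.

Let $W$ be the isometric evolution generated by $g_0nX^2$ and the cavity loss, including the record of emission times. It maps a superposition of Fock states into a sum of orthogonal terms, one for each history $s(t)$. In each term the mechanical vector evolves with the unitary $U_s$ generated by $g_0s(t)X(t)^2$, and $U_s^\dagger XU_s=X_s$.

After the $k$th signal pulse, we compare $\psi$ with
\begin{equation}
\phi=q^{k/2}|0\rangle\Phi+\sum_{j=1}^k\phi_j.
\end{equation}
The branch $\phi_j$ is created at $t_j$ from the coherent state $|{-i\beta}\rangle$ as
\begin{equation}
\phi_j(t_j)=q^{(j-1)/2}\big(|{-i\beta}\rangle-q^{1/2}|0\rangle\big)\Phi,
\end{equation}
and afterwards it evolves with $W$ alone. Its histories have exactly the classical probabilities. Their Poisson weights make all averages of $e^{cS}$ finite. Because the true evolution is isometric, $\|\psi(T)-\phi(T)\|$ is at most the sum of the errors that the individual stages produce when applied to $\phi$.

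\emph{Between signal pulses.} The true evolution differs from $W$ by the term $g_0\alpha(a+a^\dagger)X^2$. The Cauchy--Schwarz inequality and the lens strengths give
\begin{equation}
g_0\int|\alpha|\,dt\le C\sqrt{\Lambda\delta}\le C\Lambda^{-3}.\label{area}
\end{equation}
Equations~(\ref{upper}) and (\ref{wick}) give $\|(a+a^\dagger)X^2\phi\|\le C\Lambda^2$. By Duhamel's formula, the error is at most $C\Lambda^{-1}$.

\emph{Cavity loss during a signal pulse.} By Eq.~(\ref{moments}), the photon moments of each branch stay bounded during the pulse. The loss thus changes the no-emission component by at most $C\tau$ in norm. By conservation of the norm, the component with an emission has norm at most $C\sqrt\tau$. We may therefore omit the loss during signal pulses, both in the true evolution and in $W$, at a cost $C\Lambda^{-3/4}$.

\emph{A signal pulse on the empty branch.} Without the term $g_0nX^2$, the pulse maps $|0\rangle\Phi$ to $|{-i\beta}\rangle\Phi$, which creates the new branch. By Eqs.~(\ref{focus}) and (\ref{wick}), that term causes an error of at most $C\tau(1+\Lambda\omega_M\tau)^2\le C\Lambda^{-3/2}$.

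\emph{A signal pulse on an earlier branch.} Let $t_*=t_k-\tau$ and $\chi=\phi_j(t_*)$, with $j<k$. Write the lossless propagator during the pulse as $U\tilde U$, where $U$ is generated by $g_0nX^2$. Then $i\partial_t\tilde U=\dot A\tilde U$, with
\begin{equation}
A(t)=\frac\beta\tau\int_{t_*}^tU(u)^\dagger(a+a^\dagger)U(u)\,du.
\end{equation}
Integration by parts gives $\tilde U^\dagger\chi-\chi=i\tilde U^\dagger A\chi+\int\tilde U^\dagger\dot AA\chi\,dt$. Hence the error caused by the pulse obeys
\begin{equation}
\|\tilde U\chi-\chi\|\le(1+2\beta)\sup_t\|\sqrt{n+1}\,A(t)\chi\|.\label{parts}
\end{equation}

Consider one history in $\chi$, with $s$ photons at $t_*$, and continue it at constant $s$. The operator $U^\dagger a^\dagger U$ maps $|s\rangle U_s(t_*)\Phi$ to $\sqrt{s+1}\,|s+1\rangle U_s(t_*)Z_+^\dagger\Phi$. Likewise, $U^\dagger aU$ maps it to $\sqrt s\,|s-1\rangle U_s(t_*)Z_-^\dagger\Phi$. Here
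\begin{equation}
i\dot Z_\pm=\pm g_0X_s(t)^2Z_\pm,\qquad Z_\pm(t_*)=1.
\end{equation}
With $X_*=X_s(t_*)$, Duhamel's formula gives
\begin{align}
&\|Z_\pm(t)^\dagger\Phi-e^{\pm ig_0(t-t_*)X_*^2}\Phi\|\nonumber\\
&\quad\le g_0\int_{t_*}^t\|[X_s(u)^2-X_*^2]e^{\pm ig_0(t-u)X_*^2}\Phi\|\,du.\label{freeze}
\end{align}
Commuting the exponential to the left replaces $X_s(u)$ by $X_*+D$, where $D=X_s(u)-X_*+\zeta X_*$ and $\zeta$ is real. By Eq.~(\ref{slow}), $|\zeta|\le C\tau^2$ and $\|D\Phi\|\le Ce^{cS}(\Lambda\tau+\sqrt\tau)$. Applying Eq.~(\ref{wick}) to $DX_*+X_*D+D^2$ bounds Eq.~(\ref{freeze}) by $Ce^{cS}\tau\Lambda(\Lambda\tau+\sqrt\tau)\le Ce^{cS}\Lambda^{-1}$.

The remaining integral involves only the Gaussian variable $X_*$. For $0\le v\le\tau$,
\begin{align}
\Big\|\frac1\tau\int_0^ve^{\pm ig_0uX_*^2}\Phi\,du\Big\|^2&\le\Big\langle\min\Big\{1,\frac4{(g_0\tau X_*^2)^2}\Big\}\Big\rangle\nonumber\\
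&\le\min\Big\{1,\frac2{\sigma_s(t_*)\sqrt{g_0\tau}}\Big\}.
\end{align}
The last step bounds the Gaussian density by its maximum. For each sign, different histories give orthogonal vectors. The error in Eq.~(\ref{parts}) is therefore at most $cr+C\Lambda^{-1}$. Summing over all stages and branches, we obtain
\begin{equation}
\|\psi(T)-\phi(T)\|\le cN^2r+C\Lambda^{-3/4}.
\end{equation}

It remains to exclude interference between branches. Let $\Pi$ project on any event defined by $n(T)$ and the number of emissions. The empty branch has no cross terms, since it is the only one with no photon present or emitted.

For $j<k$, pull $\Pi$ back to $t_k$ with $W$. The mechanical unitaries cancel. What remains is a function of $n$ and of the earlier emissions, with values in $[0,1]$, and it commutes with $X(t_k)$. Let $Q$ project on $|X(t_k)|\le(g_0\tau)^{-1/2}$. Then
\begin{align}
|\langle\phi_j(T)|\Pi|\phi_k(T)\rangle|&\le\|Q\phi_j(t_k)\|+\|(1-Q)\phi_k(t_k)\|\nonumber\\
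&\le r+C\sqrt\tau.
\end{align}
The first term is bounded by the maximum of the Gaussian density. The second is bounded by Eq.~(\ref{focus}) and Chebyshev's inequality.

The diagonal terms are the classical probabilities. The total variation distance from the classical process thus satisfies
\begin{equation}
d_{\rm TV}\le cN^2r+C\Lambda^{-3/4}.\label{TV}
\end{equation}
This bound holds for every $h$, and it tends to zero for nonresonant $h$.

\subsection{Convergence of the correlation function}

A rare failure of a lens could leave many photons in the cavity and spoil $g^{(2)}(0)$ without affecting Eq.~(\ref{TV}). We exclude this by showing that $\|n^2\psi(T)\|$ stays bounded.

Expand $\psi$ around $W$ in the second term of Eq.~(\ref{HI}). Let $\psi^{(m)}$ collect the terms with $m$ lens vertices $g_0\alpha X^2(a+a^\dagger)$ and any number $l$ of signal vertices $f(a+a^\dagger)$. There are $2^{l+m}$ ways to choose $a$ or $a^\dagger$. For each choice $S\le l+m$, and the ladder operators contribute at most $\sqrt{(l+m)!}$. For each emission record, the mechanical vector is $U_s$ times a product of $2m$ operators $X_s$ acting on $\Phi$.

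Equations~(\ref{upper}), (\ref{wick}), and (\ref{area}) then give, for fixed $m$ and $\ell$,
\begin{align}
\|n^\ell\psi^{(m)}\|\le{}&C\Lambda^{-m}\sum_{l=0}^\infty\frac{(2N\beta)^l}{l!}\sqrt{(l+m)!}\nonumber\\
&\times(l+m+1)^\ell e^{2mcl}\le C\Lambda^{-m}.
\end{align}
In the same way, $\|(a+a^\dagger)X^2\psi^{(m)}\|\le C\Lambda^{2-m}$. The remainder $R=\psi-\sum_{m=0}^{32}\psi^{(m)}$ therefore satisfies $\|R\|\le C\Lambda^{-33}$, by Duhamel's formula.

The largest lens has amplitude at most $C\sqrt{\Lambda/\delta}\le C\Lambda^4$, so $\int|\Omega|\,dt\le C\Lambda^4$. Equation~(\ref{moments}) with $\ell=8$ gives $\|n^4\psi(T)\|\le C\Lambda^{32}$, and the same bound follows for $R$. Hence
\begin{equation}
\|n^2R\|^2\le\|R\|\,\|n^4R\|\le C\Lambda^{-1}.
\end{equation}
Thus $\langle n^4\rangle$ at time $T$ is bounded uniformly in $\Lambda$. Together with Eq.~(\ref{TV}), this implies that $\langle n\rangle$ and $\langle n^2\rangle$ converge. The proof of Theorem 1 is complete.

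\subsection{Blockade at all parameter values}

\emph{Theorem 2.} Let $g_0,\omega_M>0$, $\gamma_c,\gamma_M,\bar n_M\ge0$, and $0<\epsilon<1$.

(a) There is a bounded drive of arbitrarily short duration, at the end of which
\begin{equation}
\langle1|\rho_{\rm cav}|1\rangle>1-\epsilon,\qquad g^{(2)}(0)<\epsilon.\label{main}
\end{equation}

(b) The first inequality can be achieved with $\max|\Omega|/\omega_M$ bounded by a polynomial in $1/\epsilon$, $\bar n_M$, $g_0/\omega_M$, $\omega_M/g_0$, $\gamma_c/\omega_M$, and $\gamma_M/\omega_M$.

(c) Let $\gamma_c,\gamma_M>0$, and repeat the drive of part (a) with a sufficiently long period. Then, from any initial state with finite moments, Eq.~(\ref{main}) holds at the end of every sufficiently late repetition.

For part (a), Eqs.~(\ref{Ps}) and (\ref{g2}) and the inequality $\mu/(e^\mu-1)\ge1-\mu/2$ give
\begin{align}
P_1&\ge e^{-\gamma_cT}(1-\mu/2)(1-q^N),\\
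g^{(2)}(0)&\le\mu e^{2\gamma_cT}/(1-q^N).
\end{align}
Choose $\mu=\epsilon/2$ and $N=\lceil(2/\epsilon)\ln(4/\epsilon)\rceil$, so that $q^N\le\epsilon/4$. Take a nonresonant $h$, as small as desired, with $\gamma_cT\le\epsilon/8$. The limits then obey $1-P_1\le5\epsilon/8$ and $g^{(2)}(0)\le0.86\,\epsilon$. By Theorem 1, Eq.~(\ref{main}) holds for some finite $\Lambda$.

For part (b), keep these $\mu$ and $N$, and require also $\gamma_MT\le1$ and $g_0\omega_MT^2\le1$. The constants $c$ in Secs.~\ref{sec:motion} and \ref{sec:distribution} are then absolute. The only exponentials entering the constants $C$ there are $e^{\gamma_MT}$ and Poisson averages of $e^{cS}$, and both are now bounded. These constants, and the required size of $\Lambda$, are thus polynomial in $N$, $1/(\omega_Mh)$, and the listed parameters.

Choose an integer $S_0$ and take $h$ so small that $S_0^2Ng_0\omega_MT^2\le c_0$. Histories with $S>S_0$, or with no photon left after one cycle, contribute at most $c(2^{-S_0}+\gamma_ch)$ to Eq.~(\ref{r}). All other histories obey Eq.~(\ref{miss}). They obey it at $t_k-\tau$ as well, with half the right side, once $\Lambda$ exceeds a polynomial threshold. Hence
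\begin{equation}
d_{\rm TV}\le cN^2(2^{-S_0}+\gamma_ch)^{1/2}+C\Lambda^{-1/8}.
\end{equation}
This is below $\epsilon/4$ for $S_0=O[\ln(N/\epsilon)]$, a polynomially small $\omega_Mh$, and a polynomially large $\Lambda$. Finally, Eq.~(\ref{drive}) gives $\max|\Omega|\le C\omega_M\Lambda^{11}$.

For part (c), define
\begin{equation}
F=\omega_M(b^\dagger b+1)+g_0nx^2+\kappa n,
\end{equation}
with $\kappa=\omega_M+2\gamma_Mg_0\nu_M/\gamma_c$. This operator commutes with the undriven Hamiltonian. The drive changes $\langle F\rangle$ at a rate of at most $|\Omega|\langle(\kappa+g_0x^2)(n+1)\rangle\le C|\Omega|\langle F\rangle$. Including the dissipators,
\begin{equation}
\partial_t\langle F\rangle\le\big[C|\Omega|-\min(\gamma_M,\gamma_c/2)\big]\langle F\rangle+C.
\end{equation}
By this inequality and Eq.~(\ref{moments}), for all long periods $\langle F\rangle$ and $Y_4$ lie below a period-independent bound $B$ at the end of every late repetition.

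The states with $\langle F\rangle\le B$ form a relatively compact set in trace norm. The undriven evolution is a contraction. It takes every state to equilibrium, since the cavity empties and the membrane then thermalizes. The convergence is therefore uniform on this set. For a long period, every late repetition thus starts arbitrarily close to equilibrium and ends arbitrarily close to the state of part (a). The bound on $Y_4$ carries this over to $g^{(2)}(0)$, which completes the proof.

The three questions can now be answered. (1) Neither strong coupling nor resolved sidebands are needed. (2) Mechanical noise sets no floor, however large $\gamma_M\bar n_M$ is. The reason is visible in Eqs.~(\ref{focus}) and (\ref{lower}): the blur of a node stays bounded as $\Lambda$ grows, while the displacement caused by a photon is proportional to $\Lambda$. (3) The single-photon probability can approach one at a polynomial cost in drive amplitude.

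Theorem 1 has two further consequences. First, for weak signal pulses, $\mu\to0$, Eq.~(\ref{g2}) reduces to
\begin{equation}
g^{(2)}(0)=\frac{\tanh(\gamma_ch/2)}{\tanh(N\gamma_ch/2)}.
\end{equation}
Second, for $h=\pi/\omega_M$ no relay lenses are needed. This spacing is nonresonant whenever all $\sqrt{1+4sg_0/\omega_M}$ with $s\ge1$ are irrational, which excludes only countably many couplings. The cavity then emits exactly one photon after $t=0$ with limiting probability $\mu q(1-q^N)/(1-q)$, for any $\gamma_c>0$. The membrane continues to block the drive after the photon has left.

\section{Conclusion and remarks}

We have shown that the quadratically coupled cavity of Ref.~\cite{LiaoNori} supports a nearly perfect and nearly deterministic photon blockade for every positive coupling, cavity linewidth, mechanical damping rate, and temperature. Only the coherent drive has to be changed. At large amplification, the photon statistics take the closed form of Eqs.~(\ref{Ps}) and (\ref{g2}).

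We close with the limits of this result. The blockade is pulsed. Equation~(\ref{main}) holds at the end of a sequence, after which $g^{(2)}(0)$ stays constant during the free decay, but the cavity is bright while a lens is on. The conclusions of Ref.~\cite{LiaoNori} for monochromatic driving are unaffected. We have controlled the photon number only. The emitted photon is correlated with a strongly excited membrane, and we make no claim about its spectral purity. The polynomial bound is proved for the single-photon probability, whereas for $g^{(2)}(0)$ we have proved convergence without a rate.

Finally, our exponents were chosen for ease of proof. With present-day couplings, the pulse amplitudes, bandwidths, and mechanical excursions in our bounds are far beyond experimental reach. In a real device, the scheme would be limited by neighboring cavity modes and by the finite range over which the coupling is quadratic. The result shows that the obstacles to a bright blockade lie in such effects and in the available drive, since Eq.~(\ref{master}) itself imposes no threshold on coupling, linewidth, or temperature.

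\end{document}
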